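# Invisibility and the size of the total cross section for sound-soft obstacles of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** At any finite set of wave numbers, the scattering matrices of sound-soft obstacles in $\mathbb R^3$ are shown to be dense among all unitary operators that obey reciprocity and differ from the identity by a smooth kernel. At a large wave number $k$, every smooth body can be made invisible from all directions, with total cross section at most $e^{-k}$, by carving its surface to a depth $O(1/k)$. This order of the depth is optimal. The cross sections of the obstacles contained in a body $D$ are uniformly bounded when $k^2$ is below the second Dirichlet eigenvalue of $D$, and unbounded when it is above. Finally, there is a single compact obstacle with interior points whose cross section tends to any prescribed value in $[0,\infty]$, uniformly in the incident direction, along a suitable sequence $k\to\infty$.

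## 1. Introduction

**Approximation of a given scattering matrix.** Let $\mathcal O\subset\mathbb R^3$ be an *obstacle*, i.e., a compact set whose complement $\Omega$ is connected. An obstacle is *smooth* if it is the closure of an open set with a $C^\infty$ boundary. A connected smooth obstacle will be called a *body*. For $k>0$ and $\alpha\in S^2$, let $\psi=\psi(x,\alpha)$ solve
$$
\Delta\psi+k^2\psi=0\ \text{ in }\Omega,\qquad \psi|_{\partial\Omega}=0,\qquad \psi=e^{ikx\cdot\alpha}+u, \tag{1}
$$
where $u$ is outgoing. The boundary condition means that $\chi\psi\in H^1_0(\Omega)$ for all $\chi\in C_0^\infty(\mathbb R^3)$. The *scattering amplitude* $u_\infty$ and the *total cross section* $\sigma$ are defined by
$$
u=\frac{e^{ik|x|}}{|x|}u_\infty(\theta,\alpha)+O(|x|^{-2}),\quad \theta=\frac{x}{|x|},\qquad 
\sigma(k,\alpha)=\int_{S^2}|u_\infty(\theta,\alpha)|^2d\theta .
$$
Let $F$ be the operator in $L^2(S^2)$ with kernel $u_\infty$. The *scattering matrix* is
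$$
S=S_{\mathcal O}(k)=I+\frac{ik}{2\pi}F .
$$
It is unitary and obeys the reciprocity law
$$
JSJ=S^*,\qquad (Jg)(\theta)=\overline{g(-\theta)}. \tag{2}
$$

We call an operator $S$ *admissible* if it is unitary, satisfies (2), and $S-I$ has a $C^\infty$ kernel. We write $S_n\to S$ if the kernel of $S_n-S$ tends to zero in $C^\infty(S^2\times S^2)$. By (2), this holds if and only if $\|S_n-S\|_m\to0$ for all $m$, where $\|\cdot\|_m$ is the operator norm from $L^2(S^2)$ to $H^m(S^2)$. Limits of admissible operators are admissible.

The first result says that, up to closure, there are no other restrictions on the scattering matrix of an obstacle.

**Theorem 1.** *Let $K\subset\mathbb R^3$ be compact, let $k_1,\dots,k_p$ be distinct positive numbers, and let $S_1,\dots,S_p$ be admissible. Then there are bodies $\mathcal O_n\supset K$, each diffeomorphic to a ball, such that*
$$
S_{\mathcal O_n}(k_j)\to S_j,\qquad 1\le j\le p .
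$$

**Remark.** With $S_j=I$, any object is hidden from all incident and observation directions by a larger sound-soft body. Other choices disguise it as any other obstacle. Exact invisibility of a body is impossible: $\sigma(k,\alpha)=0$ forces $\psi=e^{ikx\cdot\alpha}$, and this function has no zeros.

At high frequency it is enough to change a layer a few wavelengths deep. Put $D^t=\{x\in D:\operatorname{dist}(x,\partial D)\ge t\}$, and let $P_\ell$ be the projection onto the spherical harmonics of degree $\ell$.

**Theorem 2.** *1) For each body $D$ there are constants $c,C,t_0>0$ with the following property. Let*
$$
C/k\le t\le t_0,\qquad L=\lfloor ck\sqrt{kt}\rfloor .
$$
*Let $S$ be admissible with $SP_\ell=P_\ell$ for $\ell>L$, and let $a(\theta,\alpha)$ be the kernel of $\frac{2\pi}{ik}(S-I)$. Then $L\ge k$, and there is a body $\mathcal O$, diffeomorphic to $D$, such that*
$$
D^t\subset\mathcal O\subset D,\qquad \max_\alpha\|u_\infty(\cdot,\alpha)-a(\cdot,\alpha)\|_{L^2(S^2)}\le e^{-L}. \tag{3}
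$$
*In particular, for every large $k$ there is a body between $D^{C/k}$ and $D$ with $\sigma(k,\alpha)<e^{-k}$ for all $\alpha$.*

*2) Let $D$ be the unit ball. If $k$ is large enough and $kt$ is small enough, then every obstacle between $D^t$ and $D$ has $\sigma(k,\alpha)\ge\pi$ for all $\alpha$.*

Let us compare these statements with earlier work. In geometrical optics a body can be invisible in one direction [1], but not in all directions [19]. Lakshtanov, Sleeman and Vainberg [13] proved that a body of the type introduced in [1] is almost invisible to waves from one direction along a sequence of wave numbers.

Approximate cloaks for all directions are known for penetrable media. The closest to our setting are the potentials of Greenleaf, Kurylev, Lassas and Uhlmann [12]. They contain deep wells, whereas limits of Dirichlet problems produce only nonnegative potentials [11]. Penetrable inclusions that are invisible for finitely many directions were found in [2].

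In waveguides, where the scattering matrix is finite dimensional, small sound-soft obstacles were used to suppress reflection in [8], and thin resonators were used for cloaking in [7]. We also rely on the principle, exploited in [7], that a weakly coupled tuned resonator has an effect of order one. A realization theorem for networks at one frequency is given in [16]. In our problem there are infinitely many channels. Moreover, a sound-soft resonator cannot be small compared with the wavelength, so the cloak must also cancel its own scattering.

**The size of the total cross section.** Let $\Theta$ be the area of the shadow of the obstacle. For a strictly convex body, $\sigma\to2\Theta$ as $k\to\infty$ [15]. Lakshtanov and Vainberg [14] proved that $\limsup\sigma\le4\Theta$ for smooth non-trapping obstacles, and that the same bound holds for Lipschitz obstacles after averaging in $k$. Behind their work is the question of how small and how large the cross section can be when the shape is arbitrary. Theorem 2 answers the first half of it. The next theorem answers the second half.

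Denote by $\lambda_1(D)<\lambda_2(D)\le\dots$ the Dirichlet eigenvalues of $-\Delta$ in the interior of $D$.

**Theorem 3.** *Let $D$ be a body.*

*1) If $k^2<\lambda_2(D)$, then $\sigma(k,\alpha)$ is bounded uniformly over all obstacles $\mathcal O\subset D$ and all $\alpha$.*

*2) If $k^2>\lambda_2(D)$, then for every $\alpha$ there are bodies $\mathcal O\subset D$, diffeomorphic to a ball, with arbitrarily large $\sigma(k,\alpha)$.*

*3) There is $C=C(D)$ such that, for all large $k$,*
$$
C^{-1}k\le\sup_{\mathcal O\subset D}\min_\alpha\sigma(k,\alpha)\le\sup_{\mathcal O\subset D}\frac1{4\pi}\int_{S^2}\sigma(k,\alpha)\,d\alpha\le Ck .
$$

For a ball of radius $R$ the threshold is $kR=4.493\ldots$, the first positive root of $\tan s=s$. Part 2 is a counterpart, for passive obstacles, of the superdirectivity of antennas [3].

The obstacles in Theorems 1–3 depend on $k$. A single obstacle can show both extremes.

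**Theorem 4.** *Let $D$ be a body and let $K$ be a compact subset of its interior. There is an obstacle $\mathcal O$, $K\subset\mathcal O\subset D$, with the following property. For every $\gamma\in[0,\infty]$ there is a sequence $k_n\to\infty$ such that*
$$
\sigma(k_n,\alpha)\to\gamma\quad\text{uniformly in }\alpha\in S^2 .
$$
*For $\gamma=0$ one can have $\sigma(k_n,\alpha)\le e^{-k_n}$.*

**Remarks.** 1) This obstacle is a decreasing intersection of bodies. No regularity of its boundary is claimed, so there is no conflict with [14]. Infinitely many tuned cavities were used in [6] to make the resolvent of a compact obstacle grow arbitrarily fast.

2) The proofs give no lower bound for the size of the details of the obstacles, or for the width of the frequency band in which the effects persist. The Neumann problem and the endpoint $k^2=\lambda_2(D)$ are not treated.

All four theorems rest on one construction. A piece $Q$ of an obstacle with $\lambda_2(Q)<k^2$ can be turned into a resonator that changes $S(k)$ by any rank one operator compatible with unitarity and reciprocity.

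## 2. Proofs of the approximation theorems

We first collect some facts on relaxed Dirichlet problems (see [4], [11]). A *medium* is a nonnegative Borel measure $\mu$ with compact support, possibly infinite, that vanishes on sets of zero capacity. A compact set $E$ is identified with the measure that is infinite on the sets meeting $E$ in positive capacity and zero on the other sets.

Apart from these, we only need measures $V\,dx+\beta\,dS$. Here $V$ and $\beta$ take values in $[0,\infty]$, and $dS$ is the area on a finite union of smooth closed surfaces. The value $\infty$ imposes the Dirichlet condition, and a finite $\beta$ describes a partly transparent wall.

Let the media under consideration be supported in the ball $B_R=\{|x|<R\}$, and put $B=B_{R+3}$. Consider the form
$$
q_\mu(v)=\int|\nabla v|^2dx+\int|v|^2d\mu,\qquad v\in H_0^1(B).
$$
Media with the same form are identified. Let $R_\mu$ be the compact operator in $L^2(B)$ that solves $(-\Delta+\mu)v=f$ in the sense of this form. We write $\mu_n\to\mu$ if $\|R_{\mu_n}-R_\mu\|\to0$. This is the usual $\gamma$-convergence. It holds whenever

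- (a) $q_\mu(v)\le\liminf q_{\mu_n}(v_n)$ for all $v_n\rightharpoonup v$ in $H^1_0(B)$, and
- (b) $q_{\mu_n}(v)\to q_\mu(v)$ for all $v$ in a core of $q_\mu$.

This test covers increasing sequences of measures, and sequences whose forms converge in norm. It also shows the following. If $E$ is a smooth obstacle, then compact sets lying between $E^\delta$ and $E$ converge to $E$ as $\delta\to0$. Tubes that are attached to $E$ and shrink to finitely many smooth arcs have no effect in the limit, because arcs have zero capacity.

For $g\in L^2(S^2)$ put $\Phi_g(x)=\int e^{ikx\cdot\alpha}g(\alpha)\,d\alpha$. Suppose that $\psi=\Phi_g+u$ near infinity, with $u$ outgoing. Then we say that $\psi$ has *incoming amplitude* $g$ and *outgoing amplitude* $h=g+\frac{ik}{2\pi}u_\infty$. Indeed, in the mean square sense,
$$
\psi\sim\frac{2\pi}{ik|x|}\Big(e^{ik|x|}h(\theta)-e^{-ik|x|}g(-\theta)\Big).
$$
Consequently
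$$
\text{if }\psi\text{ has amplitudes }(g,h),\text{ then }\overline\psi\text{ has amplitudes }(Jh,Jg). \tag{4}
$$

A *solution for $\mu$* is a function $\psi\in H^1_{loc}\cap L^2(\mu)$ of this form that satisfies $(-\Delta+\mu-k^2)\psi=0$ weakly. Green's formula gives $\|h\|=\|g\|$. By Rellich's lemma, a solution with $g=0$ vanishes outside $B_R$. We call it a *bound state*.

By the Fredholm alternative, every $g$ is the incoming amplitude of a solution, and this solution is unique up to a bound state. The map $S_\mu:g\mapsto h$ is admissible, by (4) and elliptic regularity. An obstacle has no nonzero bound states, by unique continuation, and its operator $S_\mu$ is the scattering matrix defined above.

**Lemma 1.** *Let $\mu_n\to\mu$, and fix $k$ and $m$. There are numbers $\varepsilon_n\to0$ such that*
$$
\|(S_{\mu_n}-S_\mu)g\|_{H^m}\le\varepsilon_n\|g\|
$$
*whenever $g$ is the incoming amplitude of a solution for $\mu_n$ that is orthogonal in $L^2(B)$ to the bound states of $\mu$. In particular, $S_{\mu_n}\to S_\mu$ if $\mu$ has no nonzero bound states.*

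**Proof.** Let $\psi_n$ be such solutions, with incoming amplitudes $g_n\rightharpoonup g$. Suppose first that they are bounded in $L^2(B)$. By interior estimates and Green's representation formula, a subsequence of $\psi_n-\Phi_{g_n}$ converges in $C^\infty$ on compact subsets of $|x|>R$ to an outgoing solution. The far field patterns converge in $C^\infty(S^2)$.

Take $\chi\in C_0^\infty(B_{R+2})$ equal to one on $B_{R+1}$. Then
$$
\chi\psi_n=R_{\mu_n}\big(k^2\chi\psi_n-[\Delta,\chi]\psi_n\big).
$$
Hence a further subsequence of $\psi_n$ converges in $L^2(B)$ to a solution for $\mu$ with incoming amplitude $g$. Along it, $(S_{\mu_n}-I)g_n\to(S_\mu-I)g$ in $H^m$. Also $(S_\mu-I)g_n\to(S_\mu-I)g$ in $H^m$, by compactness. Thus $(S_{\mu_n}-S_\mu)g_n\to0$ in $H^m$.

It remains to show that $\psi_n$ is bounded in $L^2(B)$ when $g_n$ is bounded. If it is not, divide $\psi_n$ by its norm and apply the same argument. The limit is a bound state of $\mu$ of norm one that is orthogonal to all bound states. This is impossible. ∎

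**Lemma 2.** *Let $A$ be a smooth obstacle or the empty set, and let $\nu=V\,dx+\beta\,dS$ be supported in an open set $U$. Then the medium $A+\nu$ is a limit of obstacles consisting of $A$ and finitely many disjoint closed balls in $U\setminus A$.*

**Proof.** Truncate $V$ and $\beta$ at a large height, mollify the resulting measure, and cut it off near $A$. The first operation gives an increasing sequence, and in the other two the forms converge in norm. So we may assume that $\nu=V\,dx$ with $0\le V\in C_0^\infty(U\setminus A)$.

For such $V$ the statement is the classical theorem on perforated domains [9], [10]: the union of $A$ and the balls of radii $\delta^3V(x)/4\pi$ centered at the points $x\in\delta\mathbb Z^3$ with $V(x)>0$ converges to $A+V\,dx$ as $\delta\to0$. ∎

We now describe the rank one changes. Put $[a,b]=\int a(\theta)b(-\theta)\,d\theta=\langle a,Jb\rangle$. This is a symmetric bilinear form, and (2) means that $[Sa,b]=[a,Sb]$. For an admissible $S$ and $g\in C^\infty(S^2)$ with $Sg\ne Jg$, define
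$$
S^gh=Sh+\frac{[h,z]}{[g,z]}\,z,\qquad z=Jg-Sg. \tag{5}
$$
The denominator is not zero, since $\operatorname{Re}[g,z]=\frac12\|z\|^2$ by unitarity. In the norm $\|\cdot\|_m$, the operator $S^g$ depends continuously on $S$ and on $g\in H^m$. It sends $g$ to $Jg$. By (4), these are the amplitudes of a real field.

**Lemma 3.** *Let $A\cup\overline Q$ be a smooth obstacle, where $Q$ is the interior of a body disjoint from $A$, and $A$ may be empty. Let $S(\cdot)$ be its scattering matrix. Assume that $\lambda_2(Q)<k^2$, and let $g\in C^\infty(S^2)$ satisfy $S(k)g\ne Jg$. Fix a neighborhood $U$ of $\overline Q$ and a finite set of wave numbers $k'\neq k$.*

*Then there are obstacles $\mathcal O_n$, consisting of $A$ and finitely many disjoint closed balls in $U\setminus A$, such that*
$$
S_{\mathcal O_n}(k)\to S(k)^g,\qquad S_{\mathcal O_n}(k')\to S(k').
$$

The idea of the proof is to choose the resonant field first and to read off the medium from it. Outside the obstacle the field is real and has the desired amplitudes. Inside $Q$ it is close to a large multiple of an eigenfunction of a cavity. The walls of the cavity will have a nonnegative coefficient $\beta$ if the signs of the two fields agree.

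**Proof.** Write $S=S(k)$ and fix $m$. It is enough to approximate in the norm $\|\cdot\|_m$. Let $\Omega$ be the exterior of $A\cup\overline Q$, and let $n$ be the normal directed into $\Omega$.

*Step 1. The field outside.* For $\phi\in C^\infty(\partial Q)$, let $u_\phi$ be the outgoing solution in $\Omega$ that equals $\phi$ on $\partial Q$ and vanishes on $\partial A$. By Green's formula,
$$
(u_\phi)_\infty(\theta)=\frac1{4\pi}\int_{\partial Q}\phi(x)\,\partial_n\psi(x,-\theta)\,dS, \tag{6}
$$
with $\psi$ from (1).

The functions $\partial_n\psi(x,-\,\cdot\,)$, $x\in\partial Q$, span a dense subspace of $H^m(S^2)$. Indeed, suppose that a distribution $b$ annihilates them. Then $\int\psi(x,-\theta)b(\theta)\,d\theta$ has zero Cauchy data on $\partial Q$, so it vanishes in $\Omega$. Its incident part is therefore an outgoing solution in all of $\mathbb R^3$. Hence this part is zero, and $b=0$.

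So we can choose $\phi=\sum c_i\delta_{x_i}$ in (6) for which
$$
h=Sg+\frac{ik}{2\pi}(u_\phi)_\infty
$$
is as close to $Jg$ in $H^m$ as we wish. We may assume that all $\operatorname{Re}c_i\ne0$, and that both sets $X_\pm=\{x_i:\pm\operatorname{Re}c_i>0\}$ are nonempty. The approximation persists when each $\delta_{x_i}$ is replaced by a nonnegative smooth bump of integral one with small enough support. The supports will be fixed after Step 2, which uses only the sets $X_\pm$.

Let $\psi_g$ be the solution for the obstacle with incoming amplitude $g$, and put $w=\operatorname{Re}(\psi_g+u_\phi)$. This is a real solution of the Helmholtz equation in $\Omega$. It vanishes on $\partial A$ and equals $f=\operatorname{Re}\phi$ on $\partial Q$. We have $\pm f\ge0$ near $X_\pm$ and $f=0$ elsewhere.

By (4), the amplitudes of $w$ are $(g',Jg')$, where $g'=\frac12(g+Jh)$ is close to $g$ in $H^m$. By the continuity of (5), it suffices to approximate $S^{g'}$. We drop the prime, so that $w$ has amplitudes $(g,Jg)$.

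*Step 2. The cavity.* There are disjoint connected open sets $C_\pm\subset Q$ with smooth boundaries such that

- (i) $\lambda_1(C_\pm)<k^2$;
- (ii) $C_\pm$ coincides with $Q$ near each point of $X_\pm$;
- (iii) in some small ball, $C_+$ and $C_-$ are the two sides of a flat disc $Z$.

To construct them, let $G_\pm$ be the nodal domains of a second eigenfunction of $Q$. Then $\lambda_1(G_\pm)<k^2$. Take points $p_\pm\in G_\pm$ and a third point $q\in Q$. Join $p_\pm$ to $q$ and to the points of $X_\pm$ by smooth arcs in $Q$, so that the resulting trees $T_+$ and $T_-$ meet only at $q$. This is possible in dimension three.

The set $G_\pm\setminus T_\mp$ is connected and has the same first eigenvalue as $G_\pm$. So it contains a compact connected set $E_\pm\ni p_\pm$ that supports a function with Rayleigh quotient less than $k^2$. The sets $E_+\cup T_+$ and $E_-\cup T_-$ meet only at $q$. We take for $C_\pm$ their thin neighborhoods, flattened against each other at $q$ and against $\partial Q$ at $X_\pm$.

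Let $H_\pm=-\Delta+V_\pm$ be the Dirichlet operator in $C_\pm$ with $V_\pm=a_\pm+s|x-p_\pm|^2$. Here $s>0$ is small, and $a_\pm>0$ is chosen, using (i), so that the lowest eigenvalue is $k^2$. The eigenvalues of $-\Delta+s|x-p_\pm|^2$ form branches that are analytic in $s\in\mathbb R$. The gap between the lowest branch and any other tends to infinity as $s\to\infty$, so it is not constant. Hence, by excluding countably many $s$, we can ensure that no $k'^2$ is an eigenvalue of $H_\pm$.

Let $e_\pm>0$ be ground states of $H_\pm$. Their inner normal derivatives $\partial_\nu e_\pm$ are positive, by Hopf's lemma. Fix a nonzero function $0\le\varphi\in C_0^\infty(Z)$, and scale $e_+$ so that $\partial_\nu e_+>\partial_\nu e_-$ on $\operatorname{supp}\varphi$. Fix also nonzero functions $0\le\chi_\pm\in C_0^\infty(C_\pm)$. By the Fredholm alternative, there are real constants $b_\pm$ and real functions $v_\pm\in C^\infty(\overline{C_\pm})$ with
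$$
(-\Delta+V_\pm-k^2)v_\pm=b_\pm\chi_\pm\ \text{ in }C_\pm,\qquad v_\pm=\varphi\ \text{ on }\partial C_\pm ,
$$
where $\varphi$ is extended by zero. For small $\varepsilon>0$ put
$$
e=\pm e_\pm+\varepsilon v_\pm,\qquad V=V_\pm-\frac{\varepsilon b_\pm\chi_\pm}{e}\qquad\text{in }C_\pm .
$$
Then $V$ is smooth and bounded below by a positive constant, and $(-\Delta+V-k^2)e=0$ in $C_\pm$.

The function $e$ equals $\varepsilon\varphi$ on both sides of $Z$. The sum $j$ of its two inner normal derivatives is bounded below on $\operatorname{supp}\varphi$ by a positive constant independent of $\varepsilon$. Set $\beta=j/(\varepsilon\varphi)$ where $\varphi>0$, and $\beta=\infty$ on the rest of $\partial C_+\cup\partial C_-$. By Green's formula, $e$ is an eigenfunction, with eigenvalue $k^2$, of the operator
$$
H=-\Delta+V+\beta\,dS\quad\text{in }L^2(C_+\cup C_-).
$$

As $\varepsilon\to0$, we have $\inf\beta\to\infty$ and $V\to V_\pm$ uniformly. By (a) and (b), the eigenvalues of $H$ converge to those of $H_+\oplus H_-$. Fix $\varepsilon$ so small that the third eigenvalue of $H$ exceeds $k^2$, no $k'^2$ is an eigenvalue, and
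$$
\pm\partial_\nu e>0\quad\text{on }\partial Q\text{ near }X_\pm. \tag{7}
$$

The eigenvalue $k^2$ is then simple. Otherwise it would be the lowest one, and $|e|$ would be an eigenfunction too. But $e$ takes both signs in $C_-$: it is negative on $\operatorname{supp}\chi_-$ and positive near the points where $\varphi>0$. So $|e|$ would be a nonzero nonnegative solution in $C_-$ with an interior zero, contrary to Harnack's inequality.

Let $\mu$ be the medium $A+V\,dx+\beta\,dS$, where we set $V=\infty$ on $Q\setminus(C_+\cup C_-)$ and $\beta=\infty$ on $\partial Q$. The cavity is closed, so $S_\mu=S(\cdot)$ at all wave numbers. The bound states of $\mu$ at $k$ are the multiples of $e$. At the wave numbers $k'$ there are no nonzero bound states.

*Step 3. Opening the cavity.* Choose the bumps of Step 1 with supports in the parts of $\partial Q$ where (ii) and (7) hold. Since $k^2$ is simple and $\int\chi_+e\,dx\neq0$, there are a real constant $b$ and a real function $v$ in the cavity such that
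$$
(-\Delta+V+\beta\,dS-k^2)v=b\chi_+ ,
$$
with the boundary value $f$ on $\partial Q$ in place of zero. The function $v$ is smooth in $C_\pm$ and up to the boundary near $\operatorname{supp}f$. For large $\tau$ put
$$
U_\tau=w\ \text{ in }\Omega,\qquad U_\tau=\tau e+v\ \text{ in }C_+\cup C_-,\qquad U_\tau=0\ \text{ elsewhere}.
$$
The traces match, so $U_\tau\in H^1_{loc}(\mathbb R^3)$.

Define $\mu_\tau$ by making two changes in $\mu$. In $C_+$, replace $V$ by
$$
V_\tau=V-\frac{b\chi_+}{\tau e+v}.
$$
On the set $\Sigma=\{x\in\partial Q:f(x)\ne0\}$, replace $\beta=\infty$ by
$$
\beta_\tau=\frac{\tau\,\partial_\nu e+\partial_\nu v+\partial_nw}{f}.
$$
We have $V_\tau\to V$ uniformly, so $V_\tau\ge0$ for large $\tau$. By (7) and the signs of $f$, we also have $\beta_\tau\ge c\tau$ with some $c>0$. Thus $\mu_\tau$ is a medium, and $\mu_\tau\to\mu$ by (a) and (b).

The integral $\int_\Sigma\beta_\tau f^2dS$ is finite, and $\beta_\tau U_\tau$ equals the jump of the normal derivative of $U_\tau$ across $\Sigma$. Test functions for $\mu_\tau$ vanish on the rest of $\partial Q$. Green's formula therefore shows that $U_\tau$ is a solution for $\mu_\tau$. Writing $S_\tau=S_{\mu_\tau}(k)$, we obtain the exact relation
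$$
S_\tau g=Jg. \tag{8}
$$

The medium $\mu_\tau$ has no nonzero bound states at any wave number. Indeed, a bound state vanishes in $\Omega$. Its trace on $\Sigma$ is then zero, so it solves a Schrödinger equation with a bounded potential across $\Sigma$. Since $\Sigma$ meets both $\partial C_+$ and $\partial C_-$, it vanishes in $C_\pm$ by unique continuation.

*Step 4. The limit.* For large $\tau$ the function $U_\tau$ is not orthogonal to $e$. Given $h\in L^2(S^2)$, take the solution for $\mu_\tau$ with incoming amplitude $h$, and subtract a multiple $\lambda U_\tau$ to make it orthogonal to $e$. The difference has incoming amplitude $h-\lambda g$. With $z=Jg-Sg$, Lemma 1 and (8) give
$$
(S_\tau-S)h=\lambda z+r,\qquad \|r\|_{H^m}\le\varepsilon_\tau\big(\|h\|+|\lambda|\,\|g\|\big),\qquad\varepsilon_\tau\to0 .
$$
By reciprocity and (8),
$$
[(S_\tau-S)h,g]=[h,(S_\tau-S)g]=[h,z].
$$
Hence $\lambda[g,z]=[h,z]-[r,g]$. Since $[g,z]\ne0$, it follows first that $|\lambda|\le C\|h\|$, and then that $\|S_\tau-S^g\|_m\to0$.

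Lemma 1 also gives $S_{\mu_\tau}(k')\to S(k')$. Finally, fix a large $\tau$ and approximate $\mu_\tau$ by the obstacles of Lemma 2. Their scattering matrices converge to those of $\mu_\tau$ by Lemma 1. ∎

**Lemma 4.** *Let $K$ and $D$ be bodies such that $K\subset\operatorname{int}D$ and $G=\operatorname{int}D\setminus K$ is connected. Let $k_1,\dots,k_p$ be distinct. Suppose that $G$ contains a family of disjoint closed balls, with $N_j$ balls of radius $5/k_j$ for each $j$. Let $S_j$ be admissible operators with*
$$
\operatorname{rank}(S_j-S_D(k_j))\le N_j .
$$
*Then there are bodies $\mathcal O_n$, diffeomorphic to $K$, such that $K\subset\mathcal O_n\subset D$ and $S_{\mathcal O_n}(k_j)\to S_j$ for all $j$.*

**Proof.** Let $\mathcal Q$ be a subfamily of the given balls. Consider the obstacles that consist of $K$ and finitely many disjoint closed balls in $G$, including all the balls of $\mathcal Q$. Let $\mathcal R(\mathcal Q)$ be the closure of the set of their tuples $(S_{\mathcal O}(k_j))_{j\le p}$. All entries of tuples in $\mathcal R(\mathcal Q)$ are admissible.

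The tuple $(S_D(k_j))$ belongs to $\mathcal R(\mathcal Q)$ for the full family. To see this, approximate $D$ by $D^\delta$, and apply Lemmas 2 and 1 with $A$ equal to the union of $K$ and the given balls, $V=\infty$ on $D^\delta$, and $\beta=0$.

A ball $Q$ of radius $5/k_j$ has $\lambda_2(Q)<k_j^2$. Suppose that $Q\in\mathcal Q$, and take a tuple in $\mathcal R(\mathcal Q)$ with $j$-th entry $S$. Lemma 3 and the continuity of (5) show that replacing $S$ by any $S^g$ gives a tuple in $\mathcal R(\mathcal Q\setminus\{Q\})$.

If $M=S_j-S\ne0$, we can choose $g$ so as to lower the rank of $M$. The map $JS_j$ is an antilinear isometric involution that preserves $C^\infty(S^2)$. So every smooth function has the form $g_1+ig_2$, where $g_1,g_2$ are smooth fixed points of this map. Hence there is a smooth $g$ with $S_jg=Jg$ and $Mg\neq0$. Then $z=Mg$ in (5), and
$$
(S_j-S^g)h=Mh-\frac{[Mh,g]}{[Mg,g]}\,Mg .
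$$
This operator annihilates both $\ker M$ and $g$, so its rank is smaller than that of $M$. (This is Wedderburn's rank reduction.) After at most $N_j$ steps for each $j$, we find that $(S_j)\in\mathcal R(\varnothing)$.

It remains to make the obstacles connected. Join each ball to $K$ by an arc in $G$, with the arcs disjoint and avoiding the other balls. Thicken the arcs and smooth the junctions. This gives a body diffeomorphic to $K$. By Lemma 1, the scattering matrices change arbitrarily little if the tubes are thin enough. ∎

Lemma 4 allows of the order of $k^3$ rank one changes per unit volume. We show next that about $k^2$ changes suffice to remove the scattering by a body.

We use two standard facts [18] about a function $w$ that is outgoing outside a ball $B$ centered at the origin:
$$
\operatorname{Re}\int_{\partial B}\partial_rw\,\overline w\,dS\le0,\qquad 
\operatorname{Im}\int_{\partial B}\partial_rw\,\overline w\,dS=k\|w_\infty\|^2. \tag{9}
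$$
Let $\mathcal O\subset D\subset B$, and let $\chi\in C_0^\infty(B)$ equal one near $D$. Put $w=\psi_g-(1-\chi)\Phi_g$ and $f_g=[\Delta,\chi]\Phi_g$. Then $w$ is outgoing, satisfies the Dirichlet condition, and $(\Delta+k^2)w=f_g$ in $\Omega$. Also $w_\infty=Fg$. Extending $w$ by zero to $\mathcal O$, we have
$$
\int_B(|\nabla w|^2-k^2|w|^2)\,dx-\int_{\partial B}\partial_rw\,\overline w\,dS=-\int_Bf_g\overline w\,dx. \tag{10}
$$

**Lemma 5.** *For each body $D$ there is $C_1\ge1$ with the following property. For $k\ge1$ and every integer $L\ge C_1k$ there is an admissible operator $W$ such that*
$$
\operatorname{rank}(W^2-S_D(k))\le(L+1)^2,\qquad\|W-I\|\le e^{-4L},\qquad\|P_\ell(W-I)\|\le e^{-4\ell}\quad(\ell>L).
$$

**Proof.** Burq's theorem [5] states that the cut-off outgoing Dirichlet resolvent of a smooth obstacle has norm at most $Ce^{Ck}$ for $k\ge1$. Thus $\|w\|_{L^2(B)}\le Ce^{Ck}\|f_g\|$. Together with (9), (10) and interior estimates, this gives
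$$
\|Fg\|\le Ce^{Ck}\|\Phi_g\|_{L^2(B)} .
$$
If $g$ is a spherical harmonic of degree $\ell\ge1$, then $\Phi_g=4\pi i^\ell j_\ell(k|x|)g(x/|x|)$, and $|j_\ell(s)|\le(es/2\ell)^\ell$. Hence $T=S_D(k)-I$ satisfies $\|TP_\ell\|\le e^{-4\ell}$ for $\ell\ge C_1k$, if $C_1$ is large. By (2), $P_\ell T$ obeys the same bound.

So $T$ is within $e^{-4L}$ of an operator of rank at most $(L+1)^2$. Since $T$ is normal, at most $(L+1)^2$ eigenvalues $\lambda$ of $S_D(k)$, counted with multiplicity, satisfy $|\lambda-1|>e^{-4L}$.

Put $W=\omega(S_D(k))$, where $\omega(\lambda)=1$ for these eigenvalues and $\omega(\lambda)$ is the principal square root for the others. By (2), the eigenspaces of $S_D(k)$ are invariant under $J$, so $W$ satisfies (2). Also $|\omega(\lambda)-1|\le\min(|\lambda-1|,e^{-4L})$. Thus $\|W-I\|\le e^{-4L}$ and $W-I=TT'$ with $\|T'\|\le1$. All the assertions follow. ∎

If $S$ is admissible, then so is $WSW$, and
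$$
\begin{aligned}
WSW-S_D(k)&=W(S-I)W+(W^2-S_D(k)),\\
WSW-S&=(W-I)SW+S(W-I).
\end{aligned} \tag{11}
$$

**Proof of Theorem 1.** Replace by $1$ those eigenvalues of $S_j$ that are within $\delta$ of $1$. The resulting operator is admissible. It tends to $S_j$ as $\delta\to0$, because $S_j-I$ is compact from $L^2$ to every $H^m$. So we may assume that each $S_j-I$ has finite rank, at most $N_0$.

Let $D$ be the closed ball of large radius $R$ centered at the origin. Its scattering matrix at $k$ equals that of the unit ball at $kR$. Apply Lemma 5 to the unit ball, with $L=\lceil C_1R\max k_j\rceil$. This gives operators $W_j$ such that $W_j\to I$ as $R\to\infty$. By (11), $W_jS_jW_j\to S_j$, and
$$
\operatorname{rank}(W_jS_jW_j-S_D(k_j))\le N_0+(L+1)^2=O(R^2).
$$
The shell $R/2<|x|<R$ has room for a constant times $R^3$ disjoint balls of each of the radii $5/k_j$. So for large $R$, Lemma 4 applies to the operators $W_jS_jW_j$, with the inner body $\{|x|\le R/2\}\supset K$. A diagonal sequence completes the proof. ∎

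**Proof of Theorem 2.** 1) If $t_0$ is small and $t\le t_0$, then $D^t$ is a body diffeomorphic to $D$, and $\operatorname{int}D\setminus D^t$ is connected. If also $kt$ is large, this layer contains at least $c_1tk^3$ disjoint closed balls of radius $5/k$, where $c_1=c_1(D)>0$.

Choose $c$ with $8c^2\le c_1$. Then choose $C$ so large that $k\ge1$ and $L\ge C_1k$. This gives $2(L+1)^2\le c_1tk^3$.

Take $W$ from Lemma 5. By (11), the rank of $WSW-S_D(k)$ is at most $2(L+1)^2$. So Lemma 4, with $K=D^t$, yields bodies whose scattering matrices converge to $WSW$.

Since $P_\ell S=P_\ell$ for $\ell>L$, the second identity in (11) gives
$$
\|P_\ell(WSW-S)\|\le2e^{-4\max(\ell,L)}\quad\text{for all }\ell .
$$
Hence $\|WSW-S\|_2\le C'L^3e^{-4L}$. By reciprocity and the embedding $H^2(S^2)\subset C(S^2)$, this norm controls the $L^2$ norm of the kernel in $\theta$, uniformly in $\alpha$. So (3) holds when $C$ is large enough. The last assertion is the case $S=I$, $t=C/k$.

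2) Let $\psi$ and $\psi_0$ be the fields (1) for $\mathcal O$ and for the unit ball $D$, and put $\Gamma=\partial D$. The difference $v=\psi-\psi_0$ is outgoing outside $D$ and equals $\psi$ on $\Gamma$. Green's formula gives
$$
\int_D(|\nabla\psi|^2-k^2|\psi|^2)\,dx-\int_\Gamma\partial_rv\,\overline v\,dS=\int_\Gamma\partial_r\psi_0\,\overline\psi\,dS .
$$
Since $\psi=0$ on $D^t$, we have
$$
\|\psi\|^2_{L^2(D)}\le Ct^2\|\nabla\psi\|_{L^2(D)}^2,\qquad \|\psi\|^2_{L^2(\Gamma)}\le Ct\|\nabla\psi\|^2_{L^2(D)} .
$$
For small $kt$, the real part of the identity and (9) therefore give $\|\psi\|_{L^2(\Gamma)}\le Ct\|\partial_r\psi_0\|_{L^2(\Gamma)}$. The imaginary part then gives
$$
k\|v_\infty\|^2\le Ct\|\partial_r\psi_0\|^2_{L^2(\Gamma)}\le Ctk^2 .
$$
The last inequality is the classical bound $\|\partial_r\psi_0\|_{L^2(\Gamma)}\le Ck$ for star-shaped bodies [17]. So the two scattering amplitudes differ by at most $C\sqrt{kt}$ in $L^2(S^2)$. The cross section of the unit ball tends to $2\pi$ [15], and the assertion follows. ∎

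## 3. The bounds for the total cross section

We first explain why the threshold in Theorem 3 is the second eigenvalue. Below it, only a ground state can resonate. A ground state is positive, so Harnack's inequality prevents it from being much larger near the obstacle than farther away. Above the threshold, Lemma 3 supplies a resonance with an arbitrary radiation pattern, and this pattern can be concentrated near one direction.

A bound for all directions at once is a matter of counting. Each resonance adds $O(k^{-2})$ to the mean cross section, and there is room for about $k^3$ resonances.

For the lower bounds we use the admissible operator $I-2\sum_{\ell\le N}P_\ell$. Its scattering amplitude $a$ satisfies
$$
\int_{S^2}|a(\theta,\alpha)|^2d\theta=\frac{16\pi^2}{k^2}\sum_{\ell\le N}\frac{2\ell+1}{4\pi}=\frac{4\pi(N+1)^2}{k^2}\quad\text{for all }\alpha. \tag{12}
$$

**Proof of Theorem 3.** 1) Let $D'$ be a slightly larger parallel body with $\lambda_2(D')>k^2$. The open layer $G=\operatorname{int}D'\setminus D$ is connected. Let $\mathcal A$ be a tubular neighborhood of $\partial D'$ whose closure does not meet $D$. We claim that
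$$
\|\psi_g\|_{L^2(\mathcal A)}\le C\|g\|, \tag{13}
$$
with $C$ independent of $\mathcal O\subset D$. By Green's representation formula, (13) implies a uniform bound for $\|F\|_2$, and hence for $\sigma(k,\alpha)$.

Suppose that (13) fails. Then there are obstacles $\mathcal O_n\subset D$ and solutions $\psi_n$ with $\|\psi_n\|_{L^2(\mathcal A)}=1$ whose incoming amplitudes tend to zero. A subsequence converges in $C^\infty$ on compact subsets of $\mathcal A\cup(\mathbb R^3\setminus D')$ to an outgoing solution. Unitarity gives $\|F\|\le4\pi/k$ for every obstacle, so the limit has zero far field. By Rellich's lemma the limit is zero.

Take $\chi\in C_0^\infty(\mathcal A)$ equal to one near $\partial D'$, and put $G_n=\operatorname{int}D'\setminus\mathcal O_n$. The restriction $v_n$ of $(1-\chi)\psi_n$ to $G_n$ belongs to $H_0^1(G_n)$, and $(\Delta+k^2)v_n\to0$ in $L^2(G_n)$. Let $e_n\ge0$ be a first eigenfunction of $G_n$. Since $\lambda_2(G_n)\ge\lambda_2(D')>k^2$, there are constants $c_n$ with
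$$
\|v_n-c_ne_n\|_{L^2(G_n)}\to0 .
$$

The functions $v_n$ vanish in a fixed open subset of $G$, so $c_ne_n\to0$ in $L^2$ there. The eigenvalues $\lambda_1(G_n)$ are bounded by $\lambda_1(G)$. Harnack's inequality therefore shows that $c_ne_n\to0$ on every compact subset of $G$. Hence $v_n\to0$ in $L^2(\mathcal A\cap D')$.

We already know that $\psi_n\to0$ on $\operatorname{supp}\chi$ and on $\mathcal A\setminus D'$. Thus $\|\psi_n\|_{L^2(\mathcal A)}\to0$, a contradiction.

2) Choose $\delta$ so small that $Q=\operatorname{int}D^\delta$ satisfies $\lambda_2(Q)<k^2$, and let $S=S_{\overline Q}(k)$. If $g\ne0$ is smooth and $Sg=-Jg$, then (5) becomes
$$
S^gh=Sh+2\frac{\langle h,g\rangle}{\|g\|^2}Jg .
$$
At the direction $\alpha$, the kernel of $S^g-S$ has $L^2$ norm $2|g(\alpha)|/\|g\|$.

This ratio is unbounded over such $g$. Indeed, $-JS$ is an antilinear isometric involution. So every smooth $h$ equals $g_1+ig_2$, where $g_1,g_2$ are smooth, $Sg_i=-Jg_i$ and $\|g_i\|\le\|h\|$. We can take $\|h\|=1$ with $|h(\alpha)|$ arbitrarily large.

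Lemma 3, with $A=\varnothing$, approximates $S^g$ by the scattering matrices of finite unions of disjoint balls in $\operatorname{int}D$. Joining these balls by thin tubes, as in Lemma 4, gives the required bodies.

3) For the lower bound, apply Theorem 2 with $t=t_0$ to the operator in (12) with $N=L$. The number $(L+1)^2/k^2$ is at least $c^2t_0k$.

For the upper bound we use (10), with $B$ and $\chi$ depending only on $D$. Let $Y$ be the set of those $g$ for which $w$ is orthogonal to all Neumann eigenfunctions of $B$ with eigenvalues at most $2k^2$. This is a closed subspace of codimension $O(k^3)$.

For $g\in Y$ we have $\|\nabla w\|^2\ge2k^2\|w\|^2$ in $B$. The real part of (10) gives $\|w\|\le k^{-2}\|f_g\|$, and the imaginary part then gives
$$
\|Fg\|^2\le k^{-3}\|f_g\|^2 .
$$
The operator $g\mapsto f_g$ has the kernel $[\Delta,\chi]e^{ikx\cdot\alpha}$, so its Hilbert–Schmidt norm is $O(k)$. On $Y^\perp$ we use $\|F\|\le4\pi/k$. Altogether,
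$$
\int_{S^2}\sigma(k,\alpha)\,d\alpha=\|F\|^2_{HS}\le Ck^{-1}+Ck^3\Big(\frac{4\pi}{k}\Big)^2\le C'k .\qquad ∎
$$

**Proof of Theorem 4.** Let $\gamma_1,\gamma_2,\dots$ be a sequence in which every nonnegative rational number occurs infinitely often. We construct bodies $D=\mathcal O_0\supset\mathcal O_1\supset\dots$, compact sets $K=K_0\subset K_1\subset\dots$ with $K_n\subset\operatorname{int}\mathcal O_n$, and wave numbers $k_n>n$. They will have the property that every obstacle between $K_n$ and $\mathcal O_n$ satisfies
$$
\max_\alpha|\sigma(k_n,\alpha)-\gamma_n|<\eta_n, \tag{14}
$$
where $\eta_n=1/n$ if $\gamma_n>0$, and $\eta_n=e^{-k_n}$ if $\gamma_n=0$.

Suppose that $\mathcal O_{n-1}$ and $K_{n-1}$ are given. Fix $t\le t_0(\mathcal O_{n-1})$ so small that $K_{n-1}$ lies in the interior of $\mathcal O_{n-1}^t$. Apply Theorem 2 to $\mathcal O_{n-1}$ with this $t$ and a large $k=k_n$. If $\gamma_n=0$, take $S=I$. Otherwise take the operator in (12) with $N=\lfloor k\sqrt{\gamma_n/4\pi}\rfloor$. This is allowed for large $k$, since $L$ grows like $k^{3/2}$. We obtain a body $\mathcal O_n$ that satisfies (14) and contains $K_{n-1}$ in its interior.

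Obstacles lying between $\mathcal O_n^\delta$ and $\mathcal O_n$ converge to $\mathcal O_n$ as $\delta\to0$. By Lemma 1, all of them satisfy (14) if $\delta$ is small. Take such a $\delta$ for which also $\mathcal O_n^\delta\supset K_{n-1}$, and put $K_n=\mathcal O_n^\delta$.

Now let $\mathcal O=\bigcap_n\mathcal O_n$. Its complement is an increasing union of connected open sets, so $\mathcal O$ is an obstacle. It lies between $K_n$ and $\mathcal O_n$ for every $n$, and therefore satisfies (14) for every $n$. Each $\gamma\in[0,\infty]$ is the limit of a subsequence of $\gamma_n$. For $\gamma=0$ we take the subsequence on which $\gamma_n=0$. ∎
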